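# A short proof of the stable central limit theorem for the heavy-tailed branching Ornstein–Uhlenbeck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marks and Miłoś found three regimes for the fluctuations of a supercritical branching Ornstein–Uhlenbeck system with a $(1+\beta)$-stable branching mechanism. We give a short, self-contained proof of their theorem in all three regimes. It rests on the monotonicity of $z\mapsto z^{1+\beta}$ on the right half-plane, which controls the Picard iterates of the equation for the characteristic function over arbitrarily long times. The first iterate gives the large branching regime. The second gives the small and critical regimes together.

## 1. Introduction

### The model

Fix $a,\mu,\sigma>0$ and $\beta\in(0,1)$, and put $\alpha=1+\beta$. Under $\mathbb P_x$ the system starts with one particle at $x\in\mathbb R^d$. Particles move independently as the Ornstein–Uhlenbeck (OU) process $Y$ with generator
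$$L=\tfrac{\sigma^2}{2}\sum_{j=1}^d\partial_j^2-\mu\, x\cdot\nabla ,$$
semigroup $P_t$ and invariant law $\varphi=\mathcal N(0,\frac{\sigma^2}{2\mu}I)$. At rate $a$, a particle is replaced at its position by a random number of children with generating function
$$F(s)=ms-(m-1)+(m-1)(1-s)^{\alpha}.$$
Here $m>1$, and necessarily $m\le\alpha/\beta$. Since $F(0)=0$, there is no extinction.

Let $\mathcal P$ be the set of real Borel functions of polynomial growth. Write $X_t(f)$ for the sum of $f$ over the particles alive at time $t$, $N_t=X_t(1)$ for their number, and $\mathcal F_t$ for the natural filtration. Put
$$\lambda=a(m-1),\qquad T_t=e^{\lambda t}P_t,\qquad W_t=e^{-\lambda t}N_t.$$
The positive martingale $W_t$ has an almost sure limit $W$.

Let $(h_p)_{p\in\mathbb Z_+^d}$ be the orthonormal Hermite basis of $L^2(\varphi)$, so that $P_th_p=e^{-|p|\mu t}h_p$. Let $\mathcal P_k$ be the set of $f\in\mathcal P$ orthogonal in $L^2(\varphi)$ to all polynomials of degree less than $k$. Complex powers are principal values.

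**Theorem.** *Let $x\in\mathbb R^d$, let $k\ge0$ be an integer, and let $g\in\mathcal P_k$. Put*
$$h=\sum_{|p|=k}\varphi(gh_p)\,h_p,\qquad \Delta=\Delta_k=\lambda\beta-\alpha k\mu .$$
*The following hold under $\mathbb P_x$ as $t\to\infty$.*

**(i) Small branching rate.** *If $\Delta<0$, then $X_t(g)/N_t^{1/\alpha}$ converges in law to a variable $\zeta$ with $\mathbb E e^{i\theta\zeta}=e^{c(\theta g)}$ for $\theta\in\mathbb R$, where*
$$c(g)=\lambda\int_0^\infty e^{-\lambda s}\,\varphi\big((-iT_sg)^\alpha\big)\,ds .$$

**(ii) Critical branching rate.** *If $\Delta=0$, the same holds for $X_t(g)/(tN_t)^{1/\alpha}$, with*
$$c(g)=\lambda\,\varphi\big((-ih)^\alpha\big).$$

**(iii) Large branching rate.** *If $\Delta>0$, then for $|p|=k$ the martingale $H^p_t=e^{-(\lambda-k\mu)t}X_t(h_p)$ converges almost surely and in $L^q$ for every $q\in[1,\alpha)$. For these $q$,*
$$e^{-(\lambda-k\mu)t}X_t(g)\longrightarrow\sum_{|p|=k}\varphi(gh_p)\,H^p_\infty\quad\text{in }L^q .$$
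*This convergence is also almost sure if $g$ is twice differentiable and $|D^2g|\in\mathcal P$.*

Since $c(\theta g)=\theta^\alpha c(g)$ for $\theta\ge0$, the limits in (i) and (ii) are $\alpha$-stable. Taking $k$ to be the Hermite order $\kappa(g)$ of $g$ gives Theorems 5.2, 4.3 and 3.2 of Marks and Miłoś [6]. Taking $k=1$ and $g=f-\varphi(f)$ gives the fluctuations of $X_t(f)-N_t\varphi(f)$.

The formulas above correct two slips in the constants printed in [6]. That paper has $+i$ in place of $-i$, because the proof of its Lemma 2.10 approximates $1-e^{i\theta g}$ by $+i\theta g$. Its Lemma 5.1 also displays a factor $e^\lambda$ that is absent from the series being summed. Our formulas agree with the superprocess formulas in [7].

### Previous work

For finite variance, the three regimes of this system were found by Adamczak and Miłoś [1] and generalised by Ren, Song and Zhang [9]. The more recent results [3, 4, 10] also assume at least two moments.

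The theorem above is due to Marks and Miłoś [6]. Ren, Song, Sun and Zhao [7, 8] proved its analogue for super-OU processes. In that setting they also obtained finer fluctuations in the large regime and joint limits, which we do not treat.

The infinite-variance proofs that I know, [6, 7, 8], follow one scheme. They cut $X_t(g)$ into about $t$ martingale increments over unit time intervals. They prove a stable limit theorem for each increment, with an exponential rate uniform over a family of test functions, and then reassemble the increments. In [6] this requires:

- fractional moment inequalities for the increments;
- a quantitative law of large numbers, based on gradient estimates for the nonlinear term;
- lower deviation bounds for $N_t$ and a rate for $W_t\to W$;
- control of the farthest particle.

### What is new

The contribution is the proof, which uses neither that decomposition nor any of the four ingredients. They are replaced by one comparison inequality, Lemma 3. The second Picard iterate appears in [6, Lemma 2.10] on a time interval of length one. Lemma 3 makes it usable on all of $[0,t]$. Parts (i) and (ii) then follow by multiplying characteristic functions once, as in the classical stable limit theorem.

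The proof treats real $t$ directly. It also gives a tail bound at the endpoint exponent $\alpha$ (Proposition 5) and asymptotic independence of $\zeta$ and $W$.

The tools in Section 2 are known, and we prove them for completeness. In (iii), the splitting $g=h+(g-h)$ and the use of the generator for almost sure convergence follow [6].

## 2. Standard tools

The process $N_t$ does not explode and has mean $e^{\lambda t}$ [2, Chapter III]. The genealogy is independent of the motion, so $\mathbb E_xX_t(f)=T_tf(x)$. By the branching property,
$$\mathbb E_x[X_{t+s}(f)\mid\mathcal F_t]=X_t(T_sf),\qquad f\in\mathcal P. \tag{1}$$

For a function $A$ of $x$ and a number $B\ge0$, we write $A\lesssim B$ if $|A(x)|\le C(1+|x|)^nB$. The constants $C,n$ may depend on the model and the fixed test function, but never on $x$, the time variables or the parameter $\theta$. Mehler's formula
$$P_tf(x)=\int f\big(\rho x+\sqrt{1-\rho^2}\,y\big)\,\varphi(dy),\qquad\rho=e^{-\mu t},$$
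gives $\sup_tP_t(1+|\cdot|)^n\le C_n(1+|\cdot|)^n$. In particular,
$$A\lesssim B\quad\Longrightarrow\quad P_tA\lesssim B\ \text{ uniformly in }t. \tag{2}$$

**Lemma 1** (cf. [6, Fact 1.2]). *If $f\in\mathcal P_k$ and $|f|\le(1+|\cdot|)^n$, then*
$$|P_tf(x)|\le Ce^{-k\mu t}(1+|x|)^{n+2k},$$
*where $C$ depends only on $k$, $n$ and the model.*

*Proof.* For $\rho=e^{-\mu t}\ge\frac12$ this follows from Mehler's formula. For $\rho\le\frac12$, write $P_tf(x)=\int f(y)K_\rho(x,y)\,\varphi(dy)$, where
$$K_\rho(x,y)=(1-\rho^2)^{-d/2}\exp\Big(\frac{\mu}{\sigma^2}\cdot\frac{2\rho\,x\cdot y-\rho^2|x|^2-\rho^2|y|^2}{1-\rho^2}\Big).$$
The variable $y$ enters only through $\rho y$. Hence the Taylor coefficient of $\rho^j$ is a polynomial in $y$ of degree at most $j$, and it is orthogonal to $f$ when $j<k$. Also $|\partial_\rho^kK_\rho|\le C(1+|x|+|y|)^{2k}K_\rho$ for $0\le\rho\le\frac12$. Taylor's formula gives
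$$|P_tf(x)|\le C\rho^k\sup_{0\le r\le1/2}\int(1+|x|+|y|)^{n+2k}K_r(x,y)\,\varphi(dy)\le C'\rho^k(1+|x|)^{n+2k}.\qquad\square$$

Since $\alpha(\lambda-k\mu)=\lambda+\Delta_k$, we obtain
$$|T_sf|^\alpha\lesssim e^{(\lambda+\Delta_k)s},\qquad f\in\mathcal P_k. \tag{3}$$

Call a complex Borel function $y_t(x)$ *tame* if it has polynomial growth in $x$, uniformly on bounded time intervals. Write $\mathbf E_x$ for expectation for a single OU path $Y$.

**Lemma 2** (Feynman–Kac formula). *Let $y,V,S$ be tame, with $\operatorname{Re}V$ bounded above, and let $b\in\mathbb R$. Suppose that for all $t$,*
$$y_t=e^{bt}P_ty_0+\int_0^te^{b(t-s)}P_{t-s}(V_sy_s+S_s)\,ds .$$
*Fix $t$ and put $A_s=\exp\int_0^sV_{t-r}(Y_r)\,dr$. Then*
$$y_t(x)=\mathbf E_x\Big[e^{bt}A_t\,y_0(Y_t)+\int_0^te^{bs}A_s\,S_{t-s}(Y_s)\,ds\Big].$$

*Proof.* Put $\hat y_s=e^{bs}y_{t-s}(Y_s)$, $\hat S_s=e^{bs}S_{t-s}(Y_s)$ and $\hat V_s=V_{t-s}(Y_s)$. By the Markov property,
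$$\hat y_s=\mathbf E_x\Big[\hat y_t+\int_s^t(\hat V_r\hat y_r+\hat S_r)\,dr\ \Big|\ Y_{[0,s]}\Big].$$
Multiply by $\hat V_sA_s=dA_s/ds$, integrate over $[0,t]$ and take expectations. Fubini's theorem applies because $A$ is bounded and the functions are tame. It gives
$$\mathbf E_x\int_0^tA_s\hat V_s\hat y_s\,ds=\mathbf E_x\Big[(A_t-1)\hat y_t+\int_0^t(A_r-1)(\hat V_r\hat y_r+\hat S_r)\,dr\Big].$$
Add the preceding identity at $s=0$ and cancel the common term. $\square$

**The equation for the characteristic function.** For $f\in\mathcal P$, let
$$u_t(x)=1-\mathbb E_xe^{iX_t(f)}.$$
This function is bounded and takes values in $\mathbb H=\{z:\operatorname{Re}z\ge0\}$. Condition on the first branching time and use $a(1-F(1-u))=amu-\lambda u^\alpha$. This gives
$$u_t=e^{-at}P_tu_0+\int_0^te^{-a(t-s)}P_{t-s}(amu_s-\lambda u_s^\alpha)\,ds .$$
By Lemma 2 with $b=-a$ and $V=am$,
$$u_t=T_t(1-e^{if})-\lambda\int_0^tT_{t-s}(u_s^\alpha)\,ds . \tag{4}$$

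**Positivity of $W$.** In the same way, for $\varepsilon>0$ the function $y_t=1-\mathbb Ee^{-\varepsilon N_t}$ solves $y'=\lambda(y-y^\alpha)$. Thus $y_t^{-\beta}=1+e^{-\lambda\beta t}(y_0^{-\beta}-1)$. Taking $\varepsilon=ze^{-\lambda t}$ with $z>0$ and letting $t\to\infty$ yields
$$1-\mathbb Ee^{-zW}=(1+z^{-\beta})^{-1/\beta}.$$
Letting $z\to\infty$ shows that $W>0$ almost surely.

## 3. The comparison inequality

For $z,w\in\mathbb H$ we have
$$z^\alpha-w^\alpha=(z-w)\,Q(z,w),\qquad Q(z,w)=\alpha\int_0^1\big(rz+(1-r)w\big)^\beta\,dr .$$
The half-plane $\mathbb H$ is convex and $z\mapsto z^\beta$ maps it into itself. Therefore
$$\operatorname{Re}Q(z,w)\ge0,\qquad |Q(z,w)|\le\alpha(|z|+|w|)^\beta. \tag{5}$$

The first inequality means that the nonlinearity in (4) cannot amplify an error.

**Lemma 3.** *Let $f$ and $u$ be as in (4). Let $z$ be tame with values in $\mathbb H$, and put*
$$v_t=-iT_tf-\lambda\int_0^tT_{t-s}(z_s^\alpha)\,ds .$$
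*If $v$ takes values in $\mathbb H$, then*
$$|u_t-v_t|\le T_t|e^{if}-1-if|+\lambda\int_0^tT_{t-s}|v_s^\alpha-z_s^\alpha|\,ds . \tag{6}$$

*Proof.* By (4), the difference $y=u-v$ satisfies the hypothesis of Lemma 2 with
$$b=\lambda,\qquad y_0=1-e^{if}+if,\qquad V=-\lambda Q(u,v),\qquad S=-\lambda(v^\alpha-z^\alpha).$$
By (5), $\operatorname{Re}V\le0$, so $|A_s|\le1$. Take absolute values in the conclusion of Lemma 2. $\square$

We use the two choices $z_s=0$ and $z_s=-iT_sf$. In the first, $v$ is purely imaginary. In the second, $v$ takes values in $\mathbb H$ because
$$\operatorname{Re}(-iy)^\alpha=|y|^\alpha\cos(\pi\alpha/2)\le0,\qquad y\in\mathbb R. \tag{7}$$

## 4. Small and critical branching rates

Assume $\Delta\le0$. Put $\ell_t=1$ if $\Delta<0$ and $\ell_t=t$ if $\Delta=0$. Let $c=c(g)$ be the constant in (i) or (ii). It is finite by (3), and $\operatorname{Re}c\le0$ by (7).

**Proposition 4.** *Uniformly in $t\ge1$ and $0<\theta\le1$,*
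$$\mathbb E_x\exp\Big(\frac{i\theta X_t(g)}{(\ell_te^{\lambda t})^{1/\alpha}}\Big)-e^{c\theta^\alpha}\ \lesssim\ \theta^{\alpha+\beta}+t^{-1/\alpha}.$$

*Proof.* Put $\varepsilon=\theta(\ell_te^{\lambda t})^{-1/\alpha}$ and $\psi_s=e^{-\lambda s}(-iT_sg)^\alpha$. By (3), $\psi_s\lesssim e^{\Delta s}$. Apply Lemma 3 with $f=\varepsilon g$ and $z_s=-i\varepsilon T_sg$. Then $v=z+w$, where
$$w_s=-\lambda\varepsilon^\alpha e^{\lambda s}\int_0^sP_{s-r}\psi_r\,dr .$$

*Step 1: the error $u_t-v_t$.* For $s\le t$, put $\delta_s=\theta e^{-\lambda(t-s)/\alpha}\le1$. From (2), (3) and $\int_0^te^{\Delta r}dr\le C\ell_t$ we get
$$z_s\lesssim\delta_s,\qquad w_s\lesssim\delta_s^\alpha .$$
Hence $v_s^\alpha-z_s^\alpha\lesssim\delta_s^{\alpha+\beta}$ by (5). Since $|e^{iy}-1-iy|\le y^2$, inequality (6) gives
$$u_t-v_t\lesssim\varepsilon^2e^{\lambda t}+\theta^{\alpha+\beta}\int_0^te^{-\lambda\beta(t-s)/\alpha}\,ds\lesssim t^{-1/\alpha}+\theta^{\alpha+\beta}. \tag{8}$$
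The last step uses $\varepsilon^2e^{\lambda t}\le e^{-\lambda(2/\alpha-1)t}$ and $\alpha<2$.

*Step 2: the value of $v_t$.* By (3), $z_t\lesssim(e^{\Delta t}/\ell_t)^{1/\alpha}\lesssim t^{-1/\alpha}$. We claim that
$$-\theta^{-\alpha}w_t-c=\frac{\lambda}{\ell_t}\int_0^tP_{t-s}\psi_s\,ds-c\ \lesssim\ \frac1t. \tag{9}$$
Apply Lemma 1 with $k=1$ to the real and imaginary parts of $\psi_s-\varphi(\psi_s)$. This gives
$$P_{t-s}\psi_s-\varphi(\psi_s)\lesssim e^{-\mu(t-s)+\Delta s}.$$
The integral of the right side over $[0,t]$ is at most $C\ell_t/t$. So it suffices to prove (9) with $\varphi(\psi_s)$ in place of $P_{t-s}\psi_s$.

If $\Delta<0$, the resulting difference is $-\lambda\int_t^\infty\varphi(\psi_s)\,ds=O(e^{\Delta t})$.

If $\Delta=0$, then $\psi_s=(-ie^{k\mu s}P_sg)^\alpha$. Since $g-h\in\mathcal P_{k+1}$, Lemma 1 gives $e^{k\mu s}P_sg-h\lesssim e^{-\mu s}$. By (5), $\psi_s-(-ih)^\alpha\lesssim e^{-\mu s}$, which is integrable in $s$. This proves (9) in both cases.

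Combining the two steps gives $1-u_t-(1+c\theta^\alpha)\lesssim\theta^{\alpha+\beta}+t^{-1/\alpha}$. Finally, $|e^{c\theta^\alpha}-1-c\theta^\alpha|\le C\theta^{2\alpha}\le C\theta^{\alpha+\beta}$. $\square$

**Proof of (i) and (ii).** For large $t$, put $r=\log\log t$, $\tau=t-r$ and
$$U_t=\frac{X_t(g)}{(N_r\,\ell_\tau e^{\lambda\tau})^{1/\alpha}} .$$
Given $\mathcal F_r$, the variable $X_t(g)$ is a sum of $N_r$ independent terms. A particle at $y$ contributes a term with the law of $X_\tau(g)$ under $\mathbb P_y$.

Apply Proposition 4 to each term, at time $\tau$ and with $\theta=N_r^{-1/\alpha}$. For numbers in the closed unit disc, $|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$. We take every $b_j=e^{c/N_r}$. With a suitable fixed $R=C(1+|\cdot|)^n$, this gives
$$\begin{aligned}
\big|\mathbb E_x[e^{iU_t}\mid\mathcal F_r]-e^c\big|
&\le X_r(R)\big(N_r^{-1-\beta/\alpha}+\tau^{-1/\alpha}\big)\\
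&=e^{-\lambda r}X_r(R)\cdot\big(W_r^{-1}N_r^{-\beta/\alpha}+(\log t)^\lambda\,\tau^{-1/\alpha}\big).
\end{aligned}$$
The first factor is bounded in $L^1$ by (1) and (2). The second tends to $0$ almost surely, because $W>0$. The left side therefore tends to $0$ in probability. It is at most $2$, so $\mathbb E_xe^{iU_t}\to e^{c(g)}$.

Replacing $g$ by $\theta g$ gives $\mathbb E_xe^{i\theta U_t}\to e^{c(\theta g)}$ for every real $\theta$. The limit is continuous in $\theta$, so $U_t$ converges in law to $\zeta$ by Lévy's theorem. Finally,
$$\frac{X_t(g)}{(\ell_tN_t)^{1/\alpha}}=U_t\Big(\frac{\ell_\tau W_r}{\ell_tW_t}\Big)^{1/\alpha},$$
and the last factor tends to $1$ almost surely. Slutsky's lemma completes the proof. $\square$

*Remark.* The variable $W_r$ is $\mathcal F_r$-measurable and tends to $W$. The same estimate therefore shows that the convergence holds jointly with $W$, and that $\zeta$ is independent of $W$.

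## 5. Large branching rate

The following bound holds in all three regimes.

**Proposition 5.** *For $f\in\mathcal P$, put*
$$B_t=2T_t|f|^\alpha+\lambda\int_0^tT_{t-s}|T_sf|^\alpha\,ds .$$
*Then $\mathbb P_x(|X_t(f)|>y)\le3B_t(x)\,y^{-\alpha}$ for all $y>0$. Consequently, for $f\in\mathcal P_j$ and each fixed $q\in[1,\alpha)$,*
$$\|X_t(f)\|_{L^q(\mathbb P_x)}^\alpha\lesssim e^{\lambda t}\Big(1+\int_0^te^{\Delta_js}\,ds\Big). \tag{10}$$

*Proof.* Let $\theta>0$ and apply Lemma 3 to $\theta f$ with $z=0$. Then $v_t=-i\theta T_tf$ is purely imaginary. Since $|e^{iy}-1-iy|\le2|y|^\alpha$, we obtain
$$\mathbb E_x[1-\cos\theta X_t(f)]=\operatorname{Re}(u_t-v_t)(x)\le\theta^\alpha B_t(x).$$
The classical truncation inequality [5, Lemma 5.1] states that every real random variable $\xi$ satisfies
$$\mathbb P(|\xi|>y)\le y\int_0^{2/y}\mathbb E[1-\cos\theta\xi]\,d\theta .$$
As $2^{\alpha+1}/(\alpha+1)\le3$, the tail bound follows. Integrating it gives $\|X_t(f)\|_q\le C_qB_t(x)^{1/\alpha}$. Now (2) and (3) give (10). $\square$

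**Proof of (iii).** Put $\gamma=\lambda-k\mu$, so that $\alpha\gamma=\lambda+\Delta$. Fix $0<\eta<\min(\mu,\Delta/\alpha)$. Then $\Delta-\alpha\eta>\max(0,\Delta_{k+1})$, and (10) gives
$$\|X_t(f)\|_q\lesssim e^{\gamma t}\ \text{ for }f\in\mathcal P_k,\qquad\|X_t(f)\|_q\lesssim e^{(\gamma-\eta)t}\ \text{ for }f\in\mathcal P_{k+1}. \tag{11}$$

By (1), each $H^p$ with $|p|=k$ is a right-continuous martingale. The first bound in (11) shows that it is bounded in $L^q$ for every $q<\alpha$. It therefore converges almost surely and in these spaces. The second bound, applied to $f=g-h\in\mathcal P_{k+1}$, shows that $e^{-\gamma t}X_t(f)\to0$ in $L^q$. This proves the $L^q$ statement.

Now suppose that $g$ is twice differentiable with $|D^2g|\in\mathcal P$. It remains to show that $e^{-\gamma t}X_t(f)\to0$ almost surely. The functions $f$, $\nabla f$ and $D^2f$ have polynomial growth, and $\nabla f$ is locally Lipschitz. Integration by parts gives $\varphi(h_pLf)=-|p|\mu\,\varphi(h_pf)$ for all $p$. Hence
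$$\tilde f:=(L+\lambda)f\in\mathcal P_{k+1}.$$

Dynkin's formula reads $T_tf=f+\int_0^tT_s\tilde f\,ds$. If $D^2f$ is not continuous, it follows by mollifying $f$: the second derivatives converge almost everywhere under a common polynomial bound, and $P_s$ has a density for $s>0$. Combined with (1), it gives for $n\le t\le n+1$
$$X_t(f)=\mathbb E_x\Big[X_{n+1}(f)-\int_t^{n+1}X_s(\tilde f)\,ds\ \Big|\ \mathcal F_t\Big].$$
Thus $|X_t(f)|\le\mathbb E_x[\xi_n\mid\mathcal F_t]$, where
$$\xi_n=|X_{n+1}(f)|+\int_n^{n+1}|X_s(\tilde f)|\,ds .$$
By (11), $\mathbb E_x\xi_n\lesssim e^{(\gamma-\eta)n}$. Apply Doob's maximal inequality along rational times and use the right-continuity of $t\mapsto X_t(f)$. This yields
$$\mathbb P_x\Big(\sup_{n\le t<n+1}|X_t(f)|>e^{(\gamma-\eta/2)n}\Big)\lesssim e^{-\eta n/2}.$$
By the Borel–Cantelli lemma, $e^{-\gamma t}X_t(f)\to0$ almost surely. $\square$

## References

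1. R. Adamczak and P. Miłoś, *CLT for Ornstein–Uhlenbeck branching particle system*, Electron. J. Probab. 20 (2015); arXiv:1111.4559.
2. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
3. B. Cloez and N. Zalduendo, *Central limit theorems for branching processes under mild assumptions on the mean semigroup*, arXiv:2501.18430.
4. C. B. C. Dean and E. Horton, *Functional central limit theorems for non-local branching Markov processes*, arXiv:2502.19382.
5. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
6. R. Marks and P. Miłoś, *CLT for supercritical branching processes with heavy-tailed branching law*, arXiv:1803.05491.
7. Y.-X. Ren, R. Song, Z. Sun and J. Zhao, *Stable central limit theorems for super Ornstein–Uhlenbeck processes*, Electron. J. Probab. 24 (2019), no. 141; arXiv:1903.03751.
8. Y.-X. Ren, R. Song, Z. Sun and J. Zhao, *Stable central limit theorems for super Ornstein–Uhlenbeck processes, II*, arXiv:2005.11731.
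9. Y.-X. Ren, R. Song and R. Zhang, *Central limit theorems for supercritical branching Markov processes*, J. Funct. Anal. 266 (2014); arXiv:1305.0610.
10. T. Yang, *Functional limit theorems for weighted occupation times of supercritical superprocesses*, arXiv:2610.12503.
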